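\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{St}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{Isomorphic rigidity for spaces of constrained measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
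We show that a non-trivial indecomposable homogeneous differential constraint of constant rank is determined, up to linear changes of variables, by the isomorphism class of the Banach space of its summable solutions. The same is true for solutions that are measures and for continuous solutions. In particular, $\BD$ is not isomorphic to $\BV$, and constraints on two functions of two variables already give a continuum of non-isomorphic spaces.
\end{abstract}

\section{Introduction}
Let $\A$ be a homogeneous differential operator with constant coefficients whose symbol has constant rank. If $1<p<\infty$, the solutions of
\begin{equation}\label{Constraint}
\A f=0
\end{equation}
form a complemented subspace of $L_p(\R^d)$, and most estimates for them are inherited from $L_p$. At $p=1$ the constraint matters. Its solutions obey the Bourgain--Brezis inequalities, which fail for general summable functions; see \cite{BB,VS,St22}. Endpoint trace inequalities are more sensitive still. In the model of Sobolev martingales from \cite{ASW}, Stolyarov \cite{St25} found that the analogs of gradients and of solenoidal fields obey them with different exponents and under different cancellation conditions. One may ask how much of this difference belongs to the Banach spaces themselves. In other words, what can be said about two constraints if their spaces of solutions are isomorphic?

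Questions of this kind were among the early applications of endpoint estimates. Henkin \cite{He} proved that $C^1$ on the square is not isomorphic to $C^1$ on the segment, and Kislyakov \cite{Ki} derived non-isomorphism theorems from the limiting Sobolev embedding. Pe{\l}czy\'nski and Wojciechowski \cite{PW02} showed that $W_1^k$ in several variables is not isomorphic to a Banach lattice. Kislyakov, Maksimov, and Stolyarov \cite{KMS} separated spaces generated by general differential expressions from $C(K)$ by means of a new vectorial embedding theorem. See \cite{PW03} for a survey, \cite{Ph} for the Banach space structure of Sobolev martingales, and \cite{Ha} for the isometric theory. The non-isomorphism theorems just listed compare a constrained space with the classical ones, and not with another constrained space. There is also a reason to expect that little can be recovered: the real Hardy spaces $H_1(\R^d)$, which are defined by a Fourier constraint, are isomorphic for all $d$ by Maurey's theorem \cite{Ma}.

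We prove that for \eqref{Constraint} everything can be recovered. If two non-trivial constraints do not split into independent subsystems, their spaces are isomorphic only when linear changes of the dependent and independent variables turn one constraint into the other. No bound on the norm of the isomorphism is assumed. For systems that do split, we obtain only a partial answer, Corollary~\ref{General}.

Section~\ref{S2} contains the definitions and the main result, Theorem~\ref{Main}. In Section~\ref{S3} we recall the Bellman function form of Ornstein's non-inequality \cite{Or}, following \cite{KK,KSW}. In Section~\ref{S4} we use it to attach a matrix symbol to an arbitrary operator on a constrained space, although such an operator need not extend to $L_1$. This construction combines Kalton's representation theorem \cite{Ka} with Bourgain's transference \cite{B83}. Its closest predecessor is the theorem of Bonami and Poornima \cite{BP} on homogeneous multipliers. In Section~\ref{S5} we localize an isomorphism by multiplications, which preserve the space modulo compact operators (a device used in \cite{B84}). We then blow it up with the help of \cite{DPR} and compensated compactness \cite{Ta}. Section~\ref{S6} proves a regularity theorem for the blow-up, which produces the linear change of variables. Section~\ref{S7} completes the proof. The last section treats three examples and ends with a conjecture.

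\section{Bundles and their spaces}\label{S2}
Banach spaces are complex and operators are bounded. By complexification, our non-isomorphism statements also hold for the real versions of the spaces. We write $\T=\R/\Z$, $e(t)=e^{2\pi it}$, and $e_n(x)=e(n\cdot x)$. The spectrum of a function is the support of its Fourier transform. The notation $a\lesssim b$ means $a\leq Cb$ with a constant independent of the running parameters.

\begin{Def}
A bundle of type $(d,\ell,r)$ is a family of $r$-dimensional subspaces $\Omega(\xi)\subset\C^\ell$, $\xi\in\R^d\setminus\{0\}$, whose orthogonal projections have the form $P(\xi)=N(\xi)/q(\xi)$. Here $q$ and the entries of $N$ are homogeneous polynomials of the same positive degree, and $q(\xi)\neq0$ for real $\xi\ne0$.
\end{Def}
The kernels of a homogeneous symbol $\A(\xi)$ of constant rank form a bundle: if $t^rp(t)$ is the characteristic polynomial of $\A^*\A$, then $P=p(\A^*\A)/p(0)$. So do the images, being orthogonal to the kernels of $\A^*$. Conversely, $\Omega(\xi)$ is the kernel of $q(\xi)I-N(\xi)$. Note that $P$ is even.

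Let $\BV^\Omega$ be the space of finite $\C^\ell$-valued measures $f$ on $\R^d$ such that $(I-P)\hat f=0$ outside the origin. The same condition defines subspaces $W^\Omega$ of $L_1(\R^d,\C^\ell)$ and $C^\Omega$ of $C_0(\R^d,\C^\ell)$. If $\Omega=\ker\A$, these are the spaces of solutions of \eqref{Constraint}.

Objects related to a second bundle $\Omega'$ will carry primes.
\begin{Def}
The bundles $\Omega$ and $\Omega'$ are equivalent if there are linear bijections $A\colon\C^\ell\to\C^{\ell'}$ and $L\colon\R^d\to\R^{d'}$ such that
\begin{equation}\label{Equiv}
A\,\Omega(\xi)=\Omega'(L\xi),\qquad \xi\neq0.
\end{equation}
A bundle is indecomposable if $0$ and $I$ are the only projections of $\C^\ell$ that map each $\Omega(\xi)$ into itself. It is prime if it is indecomposable and $\Omega(\xi)$ is not constant.
\end{Def}
Every bundle is a direct sum of indecomposable ones, and its spaces split accordingly. A constant indecomposable bundle has $\ell=1$. A prime bundle has $0<r<\ell$, and its fibers span $\C^\ell$.

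\begin{Th}\label{Main}
For prime bundles $\Omega$ and $\Omega'$, the following are equivalent:
\begin{enumerate}
\item[\textup{1)}] $\Omega$ and $\Omega'$ are equivalent;
\item[\textup{2)}] $W^\Omega$ and $W^{\Omega'}$ are isomorphic Banach spaces;
\item[\textup{3)}] $\BV^\Omega$ and $\BV^{\Omega'}$ are isomorphic Banach spaces;
\item[\textup{4)}] $C^\Omega$ and $C^{\Omega'}$ are isomorphic Banach spaces.
\end{enumerate}
\end{Th}

We will test operators on periodic functions. Let $\BV^\Omega_\T$ consist of the measures on $\T^d$ with $\hat f(n)\in\Omega(n)$ for $n\ne0$. Let $W^\Omega_\T$ be its subspace of summable functions with zero mean, and let $\iota\colon W_\T^\Omega\to\BV_\T^\Omega$ be the inclusion. We set $P(0)=0$. The periodization $\Per$ maps $\BV^\Omega$ to $\BV^\Omega_\T$.

\begin{Le}\label{Cutoff}
\textup{1)} For $\chi\in C_c^\infty(\R^d)$ there is an operator $M_\chi$ on $\BV^\Omega$ such that $g\mapsto M_\chi g-\chi g$ is a compact operator into $L_1$. In particular, $M_\chi$ preserves $W^\Omega$.

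\textup{2)} There is an operator $J\colon L_1(\T^d,\C^\ell)\to L_1(\R^d,\C^\ell)$ that maps $W_\T^\Omega$ into $W^\Omega$ and satisfies $\Per Jf=f$ for $f\in W_\T^\Omega$.
\end{Le}
\begin{proof}
Take a smooth $\psi$ supported in $\{|\xi|<1/2\}$ and equal to one near the origin. Put $Q=I-(1-\psi)P$ and $M_\chi g=\chi g-Q(D)[\chi g]$. The Fourier transform of $M_\chi g$ takes values in the fibers. If $g$ satisfies the constraint, then $Q(D)g=\psi(D)g$, so
\[
M_\chi g=\chi g-[Q(D),\chi]g-\chi\,\psi(D)g.
\]
The kernel $k$ of $Q(D)$ is smooth off the origin, is $O(|y|^{-d})$, and decays rapidly at infinity. The commutator has the kernel $k(y-z)(\chi(z)-\chi(y))$. As a function of $z$ with values in $L_1(dy)$, this kernel is continuous and rapidly decaying. The same is true for the kernel of $\chi\psi(D)$. This proves 1).

For 2), choose $\chi$ with $\Per\chi=1$ and put $Jf=\chi f-[Q(D),\chi]f$ for periodic $f$. If $f\in W^\Omega_\T$, then $\psi(D)f=0$. Hence $Jf=M_\chi f$ and $\widehat{Jf}(n)=(1-\psi(n))P(n)\hat f(n)=\hat f(n)$.
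\end{proof}

\section{Martingales and the Bellman function}\label{S3}
Let subspaces $V_1,\dots,V_m$ span a finite dimensional space $V$. We call $X\in L_1(\T^K,V)$ an \emph{admissible martingale} if $\hat X(0)=0$ and there are indices $i_1,\dots,i_K$ such that $\hat X(\kappa)\in V_{i_k}$ whenever $\kappa_k$ is the last non-zero coordinate of $\kappa$. In other words, the $k$-th martingale difference of $X$ takes values in $V_{i_k}$. The number $K$ is arbitrary.

\begin{Le}\label{Ornstein}
Let $p_1,p_2$ be seminorms on $V$. If $\E p_1(X)\leq\E p_2(X)$ for all admissible trigonometric polynomials $X$, then $p_1\leq p_2$ on $V$.
\end{Le}
\begin{proof}
Fej\'er means extend the hypothesis to all admissible $X$. Consider the Bellman function
\[
\mathbb B(v)=\inf\big\{\E\,(p_2-p_1)(v+X)\;\big|\;X\text{ is admissible}\big\}.
\]
It is even and positively homogeneous of order one, $\mathbb B\leq p_2-p_1$, and $\mathbb B(0)=0$. Let $a\in V_i$ and let $X_\pm$ be admissible. The function of $(\theta_0,\theta,\theta')$ equal to $a+X_+(\theta)$ for $\theta_0\in[0,\frac12)$ and to $-a+X_-(\theta')$ otherwise is admissible. Therefore,
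\[
2\mathbb B(v)\leq\mathbb B(v+a)+\mathbb B(v-a).
\]
The value $-\infty$ would propagate along the $V_i$ to the origin, so $\mathbb B$ is finite. It is then Lipschitz, as an infimum of uniformly Lipschitz functions, and convex along each $V_i$.

By \cite[Theorem 1.1]{KK}, a positively one-homogeneous function on a finite dimensional space that is convex along a spanning cone of directions has a real linear minorant. Since $\mathbb B$ is even, $\mathbb B\geq0$.
\end{proof}

\section{The symbol of an operator}\label{S4}
In this section the fibers of $\Omega$ span $\C^\ell$. By continuity, so do the fibers over $\Z^d\setminus\{0\}$. Let $\lambda$ be a $\sigma$-finite Borel measure on a Euclidean space or a torus $Y$, and let
\[
U\colon W^\Omega_\T\to L_1(\lambda,\C^{\ell'})
\]
be an operator. Any operator into a space of measures has this form, since its range is separable. We study $U$ on the waves $f_{n,a}=P(n)a\,e_n$.

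We use the following theorem \cite{Ka}. If $m$ is a finite measure on a torus, then any operator $V\colon L_1(m)\to L_1(\lambda)$ has the form $Vh(y)=\int h\,d\nu_y$, where the measures $\nu_y$ depend on $y$ in a Borel way and
\begin{equation}\label{Kalton}
\int|\nu_y|(B)\,d\lambda(y)\leq\|V\|\,m(B).
\end{equation}
This kernel is determined almost everywhere by the action of $V$ on continuous functions. We apply the theorem coordinatewise.

Let $\Box_R=[-R,R]^d\cap\Z^d$ and $D_R=\avg_{\zeta\in\Box_R}e_\zeta$. Then $|D_R|\leq1$, and $D_R(x)\to0$ as $R\to\infty$ if $x\neq0$. For a measure $\mu$ without atoms, this gives Wiener's lemma in the form
\begin{equation}\label{Wiener}
\sup_z\avg_{\zeta\in\Box_R}|\hat\mu(z+\zeta)|^2\leq\iint|D_R(x-x')|\,d|\mu|(x)\,d|\mu|(x')\longrightarrow0.
\end{equation}

\begin{Def}
Let $\xi\in\Z^d\setminus\{0\}$. A non-negative function on $\Z^d$ is $\xi$-negligible if it is at most $\beta_1+\beta_2$, where $\beta_1,\beta_2\geq0$ are bounded and
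\[
\lim_{H\to\infty}\avg_{|j|\leq H}\beta_1(z+j\xi)=0\quad\text{for each }z\in\Z^d,\qquad
\lim_{R\to\infty}\sup_z\avg_{\zeta\in\Box_R}\beta_2(z+\zeta)=0.
\]
\end{Def}
This class is stable under sums and translations. It contains $|P(n)a-a|$ for $a\in\Omega(\xi)$.

\begin{Le}\label{Directional}
For each $\xi\in\Z^d\setminus\{0\}$ there is a Borel family of linear maps $c_\xi(y,x)\colon\Omega(\xi)\to\C^{\ell'}$, $y\in Y$, $x\in\T^d$, such that
\begin{equation}\label{Summable}
\int\sum_{x\in B}|c_\xi(y,x)|\,d\lambda(y)\lesssim|B|\quad\text{for Borel }B\subset\T^d,
\end{equation}
and, for every $a\in\Omega(\xi)$,
\begin{equation}\label{Expansion}
n\mapsto\Big\|Uf_{n,a}-\sum_xc_\xi(\cdot,x)a\,e_n(x)\Big\|_{L_1(\lambda)}\quad\text{is $\xi$-negligible.}
\end{equation}
\end{Le}
\begin{proof}
It suffices to treat one unit vector $a$ from a basis of $\Omega(\xi)$. For a trigonometric polynomial $\phi$ on $\T^d$ and $h\in L_1(\T)$, put $R_\phi h=P(D)[\phi(x)h(\xi\cdot x)a]$. Since $P$ is smooth and even, $P(j\xi+\zeta)a-a=O(1/|j|)$ as $j\to\pm\infty$, for fixed $\zeta$. These vectors are thus the Fourier coefficients of some $k_\zeta\in L_2(\T,\C^\ell)$, and
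\begin{equation}\label{Rphi}
R_\phi h(x)=\phi(x)h(\xi\cdot x)a+\sum_\zeta\hat\phi(\zeta)e_\zeta(x)\,(k_\zeta*h)(\xi\cdot x).
\end{equation}
So $R_\phi$ maps $L_1(\T)$ to $W_\T^\Omega$. Let $\nu_y^\phi$ be the kernel of $UR_\phi$, let $\alpha_y^\phi$ be its atomic part, and put $U_1\phi(y)=\alpha_y^\phi(\T)$. This depends linearly on $\phi$.

We claim that $\|U_1\phi\|_1\lesssim\|\phi\|_1$. Let $F_M$ be the Fej\'er operator on $\T$. The kernel of $UR_\phi F_M$ has no atoms, so $\alpha^\phi_y$ is also the atomic part of the kernel of $UR_\phi(I-F_M)$. Let $\rho$ be the density of the image of $|\phi|\,dx$ under $x\mapsto\xi\cdot x$. By \eqref{Rphi},
\[
\|UR_\phi(I-F_M)h\|_1\leq\|U\|\int_\T|h|\,(\rho+F_M\rho+\eps_M),\qquad \eps_M=\sum_\zeta|\hat\phi(\zeta)|\,\|k_\zeta-F_Mk_\zeta\|_1.
\]
Apply \eqref{Kalton} to the measure with density $\rho+F_M\rho+\eps_M$. Its mass tends to $2\|\phi\|_1$ as $M\to\infty$, which proves the claim.

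We have $R_{\phi e_\xi}h=R_\phi[e(\cdot)h]$, whence $d\nu_y^{\phi e_\xi}(s)=e(s)\,d\nu_y^\phi(s)$. Thus, for $n=z+j\xi$,
\[
Uf_{n,a}(y)-U_1e_n(y)=\int_\T e(js)\,d(\nu_y^{e_z}-\alpha_y^{e_z})(s).
\]
By Wiener's lemma and dominated convergence, $\beta_1(n)=\|Uf_{n,a}-U_1e_n\|_1$ has zero mean along each line $z+\Z\xi$.

Finally, let $\mu_y$ be the kernel of $U_1$ and put $c_\xi(y,x)a=\mu_y(\{x\})$. Then \eqref{Summable} follows from \eqref{Kalton}. By \eqref{Wiener} and dominated convergence, the non-atomic part of $\mu_y$ contributes a term $\beta_2$.
\end{proof}

After deleting a $\lambda$-null set, the set where some $c_\xi$ is non-zero has countable sections. By the Lusin--Novikov theorem, it is covered by the graphs of countably many Borel maps $\sigma\colon Y\to\T^d$.

To compare different directions, we transfer martingales to the torus. Let $X(\theta)=\sum_\kappa x_\kappa e(\kappa\cdot\theta)$ be an admissible trigonometric polynomial on $\T^K$ whose $k$-th difference takes values in $\Omega(\xi_k)$, $\xi_k\in\Z^d\setminus\{0\}$. Write $\xi(\kappa)=\xi_k$ if $\kappa_k$ is the last non-zero coordinate of $\kappa$. Choose $\theta\in\T^K$, $\zeta\in\Box_R$, and integers $j_k\in[-H_k,H_k]$ independently and uniformly. Define a random element of $W_\T^\Omega$ by
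\[
f_X=\sum_\kappa e(\kappa\cdot\theta)f_{n_\kappa,x_\kappa},\qquad n_\kappa=\zeta+\sum_k\kappa_kj_k\xi_k.
\]
Let $\Lim$ be the iterated upper limit in which first $H_K\to\infty$, then $H_{K-1}\to\infty$, and so on, with $R\to\infty$ last.

\begin{Le}\label{Transfer}
We have $\Lim\E\|f_X\|_1=\|X\|_1$. Let the maps $c_\xi$ satisfy \eqref{Summable} and \eqref{Expansion}, and put $X^{y,x}(\theta)=\sum_\kappa c_{\xi(\kappa)}(y,x)x_\kappa e(\kappa\cdot\theta)$. Then, for any Borel $\sigma\colon Y\to\T^d$,
\begin{equation}\label{TwoSided}
\int\|X^{y,\sigma(y)}\|_1\,d\lambda(y)\leq\Lim\E\|Uf_X\|_1\leq\int\sum_x\|X^{y,x}\|_1\,d\lambda(y).
\end{equation}
\end{Le}
\begin{proof}
If $\beta$ is $\xi(\kappa)$-negligible, then $\Lim\E\beta(n_\kappa)=0$. Indeed, let $\kappa_k$ be the last non-zero coordinate. The term $\beta_1$ disappears as $H_k\to\infty$, because a non-negative sequence with zero mean has zero mean along the multiples of $\kappa_k$. The average of $\beta_2$ over $\zeta$ is small uniformly in all the $j_i$.

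Put $\Theta(x)=(j_k\xi_k\cdot x)_{k\leq K}$. We see that, up to errors $g$ with $\Lim\E\|g\|_1=0$,
\[
f_X(x)=e_\zeta(x)X(\theta+\Theta(x)),\qquad Uf_X(y)=\sum_xe_\zeta(x)\,b_x,\quad b_x=X^{y,x}(\theta+\Theta(x)).
\]
Averaging over $\theta$ gives the first assertion and the upper bound. The vectors $b_x$ do not depend on $\zeta$. Multiplying by $e_{-\zeta}(\sigma(y))$ before averaging, we get
\[
\avg_{\zeta\in\Box_R}\Big|\sum_xe_\zeta(x)b_x\Big|\geq|b_{\sigma(y)}|-\sum_{x\neq\sigma(y)}|D_R(x-\sigma(y))|\,|b_x|.
\]
Integrate in $\theta$ and $y$. The last sum contributes $o(1)$ as $R\to\infty$, by \eqref{Summable} and dominated convergence.
\end{proof}

\begin{Def}
A Borel family of matrices $A(y,x)\colon\C^\ell\to\C^{\ell'}$ is a symbol of $U$ if the restrictions $c_\xi=A|_{\Omega(\xi)}$ satisfy \eqref{Summable} and \eqref{Expansion} for all $\xi\in\Z^d\setminus\{0\}$.
\end{Def}
A symbol itself satisfies \eqref{Summable}, and \eqref{TwoSided} holds with $X^{y,x}=A(y,x)X$.

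\begin{St}
Every operator $U$ has a symbol.
\end{St}
\begin{proof}
Fix $\sigma$ and finitely many directions $\xi_i$. Consider the subspaces
\[
V_i=\big\{\big(a,\,c_{\xi_i}(\cdot,\sigma(\cdot))a\big)\;\big|\;a\in\Omega(\xi_i)\big\}\subset\C^\ell\oplus L_1(\lambda,\C^{\ell'}).
\]
By Lemma~\ref{Transfer}, the seminorms $p_1(a,g)=\|g\|_1$ and $p_2(a,g)=\|U\||a|$ satisfy the hypothesis of Lemma~\ref{Ornstein} on the span of the $V_i$. Hence any relation $\sum a_i=0$ with $a_i\in\Omega(\xi_i)$ implies $\sum c_{\xi_i}(y,\sigma(y))a_i=0$ almost everywhere.

Choose a basis of $\C^\ell$ consisting of vectors $a_i\in\Omega(\xi_i)$ and define $A$ by $Aa_i=c_{\xi_i}a_i$. We have shown that $A|_{\Omega(\xi)}=c_\xi$ almost everywhere on each graph. Countably many graphs and directions suffice.
\end{proof}

Now let $U$ take values in the $\C^\ell$-valued measures on $\T^d$, so that $Y=\T^d$. Its \emph{diagonal} is the matrix $\tau(U)=\int A(y,y)\,d\lambda(y)$. By \eqref{Expansion} and the decay of $D_R$,
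\begin{equation}\label{Diagonal}
\lim_{R\to\infty}\limsup_{H\to\infty}\Big|\tau(U)a-\avg_{\zeta\in\Box_R,\ |j|\leq H}\big(Uf_{\zeta+j\xi,a}\big)^{\wedge}(\zeta+j\xi)\Big|=0,\qquad a\in\Omega(\xi).
\end{equation}
This formula shows that $\tau(U)$ depends only on $U$, that it is linear in $U$, and that $\tau(\iota)=I$. It also shows that
\begin{equation}\label{Morphism}
\tau(U)\,\Omega(\xi)\subset\Omega_1(\xi)\ \text{ for all }\xi,\quad\text{if $U$ takes values in }\BV_\T^{\Omega_1}.
\end{equation}
The main theorem will be derived from the following statement.

\begin{Th}\label{Factor}
Let $\Omega$ be prime, let $\Omega'$ be any bundle, and let $Z$ be $W^{\Omega'}$ or $\BV^{\Omega'}$. Suppose that $T\colon W^\Omega_\T\to Z$ and $S\colon Z\to\BV_\T^\Omega$ satisfy $\tr\tau(ST)\neq0$. Then $\ell\leq\ell'$ and $r\leq r'$. If $r=r'$, then \eqref{Equiv} holds with some injective linear maps $A$ and $L$.
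\end{Th}

\section{Localization and blow-up}\label{S5}
We keep the assumptions of Theorem~\ref{Factor} in this section and the next one. Let $\lambda$ be the sum of the Lebesgue measure on $\R^{d'}$ and a finite singular measure $\lambda_s$, chosen so that $T$ maps into $L_1(\lambda)$. Let $A$ be a symbol of $T$. Put $\bar A=A/|A|$ and define a finite measure on $\R^{d'}\times\T^d$ by
\[
\pi(B)=\int\sum_{x\colon(y,x)\in B}|A(y,x)|\,d\lambda(y).
\]

\paragraph{The symbol is injective somewhere.} Consider the finite sums $\Phi(y,x)=c+\sum_\zeta\chi_\zeta(y)e_\zeta(x)$ with $c\in\C$ and $\chi_\zeta\in C_c^\infty(\R^{d'})$. They are dense in $L_1(\pi)$. Put
\[
T_\Phi f=c\,Tf+\sum_\zeta M_{\chi_\zeta}T\big(P(D)[e_\zeta f]\big).
\]
This is an operator from $W_\T^\Omega$ to $Z$, because $P(n+\zeta)-P(n)$ is a symbol of order $-1$ and has a summable kernel. The waves $f_{n,a}$ tend to zero weakly, so compact operators send them to zero in norm. Lemma~\ref{Cutoff} then shows that $\Phi A$ is a symbol of $T_\Phi$.

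\begin{Le}\label{Injective}
The matrix $A(y,x)$ is injective on a set of positive measure $\pi$. In particular, $\ell\leq\ell'$.
\end{Le}
\begin{proof}
Apply the lower bound in \eqref{TwoSided} to $ST_\Phi$ with $\sigma(y)=y$, and the upper bound to $T_\Phi$. For every $X$ as in Lemma~\ref{Transfer}, we obtain
\begin{equation}\label{Domination}
\|\tau(ST_\Phi)X\|_1\leq\|S\|\int|\Phi|\,\|\bar AX\|_1\,d\pi.
\end{equation}
Taking $X=a\,e(\theta)$ with $a$ in a fiber, we see that $|\tau(ST_\Phi)|\lesssim\|\Phi\|_{L_1(\pi)}$. Hence $\tau(ST_\Phi)=\int\Phi\,C\,d\pi$ for a bounded matrix function $C$. By density, \eqref{Domination} and \eqref{Morphism} hold for the matrices $\int\Phi\,C\,d\pi$ with any $\Phi\in L_1(\pi)$.

Take for $\Phi$ normalized indicators of sets on which $(\bar A,C)$ is almost constant. It follows that, at $\pi$-almost every point, $C$ preserves all the fibers $\Omega(\xi)$ and $\|CX\|_1\leq\|S\|\|\bar AX\|_1$ for all $X$. Lemma~\ref{Ornstein} turns this into
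\[
|Ca|\leq\|S\|\,|\bar Aa|\qquad\text{for all }a\in\C^\ell.
\]
The spectral projections of $C$ are polynomials in $C$, so they also preserve the fibers. Since $\Omega$ is indecomposable, $C$ has only one eigenvalue. As $\int\tr C\,d\pi=\tr\tau(ST)\neq0$, this eigenvalue is non-zero on a set of positive measure. There $C$ is invertible and $A$ is injective.
\end{proof}
If $\ell\leq r'$, then $r<r'$ and Theorem~\ref{Factor} is proved. From now on, we assume $\ell>r'$.

\paragraph{The singular part.} Let $\A'$ be the differential operator with the symbol $q'I-N'$, and let $k$ be its order. The De Philippis--Rindler theorem \cite[Theorem 1.1]{DPR} says the following: if a measure is annihilated by a homogeneous operator, then its polar belongs to the kernel of the symbol at some non-zero real frequency, almost everywhere with respect to the singular part of the measure.

Let $V(y)$ be the span of all the vectors $Tf_{n,a}(y)$. Apply the theorem to finite tuples of the measures $Tf_{n,a}$, with $a$ in a basis and with $\A'$ acting on each member of the tuple. There are countably many tuples, and each $V(y)$ is spanned by one of them. So, for $\lambda_s$-almost every $y$, the space $V(y)$ lies in a single fiber of $\Omega'$, and $\dim V(y)<\ell$.

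Let $\Pi(y)$ be the projection onto $V(y)^\perp$. Then $\Pi A$ is a symbol of the zero operator, and it vanishes by \eqref{TwoSided}. Thus, the range of $A(y,x)$ lies in $V(y)$, and $A$ is not injective over $\lambda_s$-almost every $y$.

Lemma~\ref{Injective} now provides a Borel set $G\subset\R^{d'}$ with $0<|G|<\infty$ and $\lambda_s(G)=0$, and a Borel map $\sigma$ such that $A(y):=A(y,\sigma(y))$ is injective for $y\in G$. We set $A(y)=0$ and $\sigma(y)=0$ outside $G$. By \eqref{Summable}, the image of $\mathbf 1_G\,dy$ under $\sigma$ is absolutely continuous. Hence
\begin{equation}\label{RL}
\mathbf 1_G\,e(n\cdot\sigma)\to0\quad\text{weakly* in }L_\infty\text{ as }|n|\to\infty.
\end{equation}

\begin{Le}\label{Close}
Let $\xi\in\Z^d\setminus\{0\}$ and $a\in\Omega(\xi)$. Denote by $\delta(j)$ the distance in total variation from $e(j\xi\cdot\sigma(y))A(y)a\,dy$ to $Z$. Then $\avg_{|j|\leq H}\delta(j)\to0$.
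\end{Le}
\begin{proof}
Let $|a|=1$ and $\eps>0$. Choose $\Phi$ within $\eps$ in $L_1(\pi)$ of the indicator of the graph of $\sigma|_G$. Then
\[
\|T_\Phi f_{n,a}-e(n\cdot\sigma)Aa\|\leq\eps+\beta(n)
\]
with a $\xi$-negligible $\beta$. For a fixed $\zeta$, choose $\chi\in C_c^\infty$ with $|\chi|\leq1$ and $\int|\chi\,e(\zeta\cdot\sigma)-1||A|\,dy\leq\eps$. Comparison with $M_\chi T_\Phi f_{\zeta+j\xi,a}\in Z$ and Lemma~\ref{Cutoff} give
\[
\delta(j)\leq2\eps+\beta(\zeta+j\xi)+o(1),\qquad|j|\to\infty.
\]
Average over $\zeta\in\Box_R$ and $|j|\leq H$, let $H\to\infty$, and then $R\to\infty$.
\end{proof}

\paragraph{The blow-up.} Given an injective matrix $A_0$, consider the closed symmetric cones
\[
\Gamma_\xi=\{0\}\cup\{\eta\in\R^{d'}\setminus\{0\}\mid A_0\Omega(\xi)\subset\Omega'(\eta)\}.
\]
Fix some $\xi_0\in\Z^d\setminus\{0\}$.

\begin{St}\label{BlowUp}
There are an injective matrix $A_0$ and Borel maps $\varphi_\nu\colon\R^{d'}\to\T^d$ such that the weak* limits $F_\xi=\lim_\nu e(\xi\cdot\varphi_\nu)$, $\xi\in\Z^d$, exist and have the following properties for $\xi,\xi'\neq0$:
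\begin{enumerate}
\item[\textup{1)}] the spectrum of $F_\xi$ lies in $\Gamma_\xi$;
\item[\textup{2)}] $F_{\xi+\xi'}=F_\xi F_{\xi'}$ whenever $\Gamma_\xi\cap\Gamma_{\xi'}=\{0\}$;
\item[\textup{3)}] the mean of $F_{\xi_0}$ over the unit ball has modulus $\frac12$.
\end{enumerate}
\end{St}
\begin{proof}
Enumerate the pairs $(\xi,a)$, where $a$ runs through a basis of $\Omega(\xi)$. By Lemma~\ref{Close}, there are integers $j_\nu$ with $|j_\nu|\to\infty$ such that $\delta(j_\nu)<4^{-\nu}$ for the first $\nu$ pairs. So, for each pair and large $\nu$, the field $e(j_\nu\xi\cdot\sigma)Aa$ differs from an element of $Z$ by a measure of norm at most $4^{-\nu}$. By the weak type inequality and the Borel--Cantelli lemma, the maximal functions of these measures tend to zero almost everywhere. Choose $y_0\in G$ where this happens for all pairs, and which is a Lebesgue point of $A$, of $\mathbf 1_G$, and of all the functions $e(n\cdot\sigma)$. Put $A_0=A(y_0)$.

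The modulus of the mean of $e(j_\nu\xi_0\cdot\sigma)$ over $B(y_0,s)$ tends to one as $s\to0$. By \eqref{RL}, it is below $\frac12$ for any fixed small $s$ and large $\nu$. Thus, it equals $\frac12$ at some radii $s_\nu\to0$. Put $\varphi_\nu(t)=j_\nu\sigma(y_0+s_\nu t)$ and $F_\xi^\nu=e(\xi\cdot\varphi_\nu)$. Pass to a subsequence along which all the weak* limits exist. Property 3) holds.

By the choice of $y_0$, for $a\in\Omega(\xi)$ we have
\[
\A'[F^\nu_\xi A_0a]=\A'\rho_\nu,
\]
where the measures $\rho_\nu$ tend to zero in total variation on each ball. In the limit, $\A'[F_\xi A_0a]=0$, which yields 1).

Let $\phi\in C_c^\infty$ and $u_\nu=\phi\,(F_\xi^\nu-F_\xi)$. We claim that
\begin{equation}\label{Negative}
\A'[u_\nu A_0a]\to0\quad\text{in the Sobolev space }W_2^{-k},\qquad a\in\Omega(\xi).
\end{equation}
The term containing the commutator $[\A',\phi]$ tends to zero by Rellich's theorem. The other term is $\phi\A'\rho_\nu=\phi\A'[(F^\nu_\xi-F_\xi)A_0a]$. Let $g_\nu$ be its image under $(1-\Delta)^{-k/2}$. By the Calder\'on--Zygmund theorem, the second expression shows that the $g_\nu$ are bounded in $L_3$. The first one shows, after mollification, that $g_\nu\to0$ in $L_{1,\infty}$. Interpolation gives $g_\nu\to0$ in $L_2$, which proves \eqref{Negative}.

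Define $u_\nu'$ in the same way from $\xi'$ and another test function. If $\Gamma_\xi\cap\Gamma_{\xi'}=\{0\}$, then
\[
|\A'(\eta)A_0P(\xi)|+|\A'(-\eta)A_0P(\xi')|\gtrsim|\eta|^k.
\]
Together with \eqref{Negative} and the Cauchy--Schwarz inequality, this gives $\int_{|\eta|>1}|\hat u_\nu(\eta)\hat u'_\nu(-\eta)|\,d\eta\to0$. The integral over $|\eta|\leq1$ tends to zero by dominated convergence. Hence $\int u_\nu u_\nu'\to0$. Since $F_{\xi+\xi'}^\nu=F_\xi^\nu F_{\xi'}^\nu$, property 2) follows.
\end{proof}

If $r>r'$, then all the cones equal $\{0\}$. Then $F_{\xi_0}$ is constant by 1), and $|F_{\xi_0}|^2=F_0=1$ by 2). This contradicts 3). Therefore, $r\leq r'$.

\section{End of proof of Theorem~\ref{Factor}}\label{S6}
Let $r=r'$. Now a non-zero $\eta$ lies in $\Gamma_\xi$ exactly when $\Omega'(\eta)=A_0\Omega(\xi)$. In particular,
\[
\Gamma_\xi\cap\Gamma_{\xi'}=\{0\}\quad\text{whenever}\quad\Omega(\xi)\neq\Omega(\xi').
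\]

\paragraph{The phase.} Call a triple of non-zero integer vectors with $\xi+\xi'+\xi''=0$ \emph{good} if the three fibers over them are pairwise distinct. Fix $\xi\neq0$. None of the rational functions
\[
P(\xi')-P(\xi),\qquad P(\xi+\xi')-P(\xi),\qquad P(\xi+\xi')-P(\xi')
\]
of $\xi'$ vanishes identically. For the last one, the contrary would give $P(\xi')=P(\xi'+j\xi)\to P(\xi)$, while $\Omega$ is not constant. So every integer $\xi'$ outside the zero set of a non-zero polynomial forms a good triple with $\xi$. In particular, any two vectors have a common partner $\xi'$.

In a good triple, each of the numbers $|F_\xi(y)|$, $|F_{\xi'}(y)|$, $|F_{\xi''}(y)|$ is the product of the other two. Hence they are all zero or all one. Consequently, $|F_\xi|=\mathbf 1_O$ for a set $O$ of positive measure that does not depend on $\xi\neq0$. On $O$, weak convergence of unimodular functions to a unimodular limit is strong in $L_{2,\mathrm{loc}}$. Thus, there is a Borel map $\varphi\colon O\to\T^d$ with
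\[
F_\xi=\mathbf 1_O\,e(\xi\cdot\varphi),\qquad\xi\neq0.
\]

\begin{Le}\label{Levels}
The level sets of $\varphi$ have measure zero.
\end{Le}
\begin{proof}
Let $z\in\T^d$ and let $K\subset\R^d\setminus\{0\}$ be a closed cube with sides parallel to the axes. As $R\to\infty$, the averages of $F_n\,e(-n\cdot z)$ over $n\in\Z^d\cap RK$ converge boundedly to the indicator of $\{y\in O\mid\varphi(y)=z\}$. Its spectrum therefore lies in the closed cone $\bigcup_{\xi\in K}\Gamma_\xi$. Two small cubes around points with different fibers give cones that meet only at the origin. So the indicator is constant. It cannot be equal to one, by property 3).
\end{proof}

\paragraph{Two identities.} Let $\xi,\xi',\xi''$ be a good triple, and let $u,u',u''$ be bounded functions with spectra in $\Gamma_\xi,\Gamma_{\xi'},\Gamma_{\xi''}$. First, let $\phi$ be a Schwartz function with compact spectrum. We have $|\eta+\eta'|\gtrsim|\eta|+|\eta'|$ for $\eta\in\Gamma_\xi$ and $\eta'\in\Gamma_{\xi'}$. Thus, if $\Psi$ is a Schwartz function with $\hat\Psi=1$ on a sufficiently large ball, then
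\begin{equation}\label{DivCurl}
\int\phi(t-b)\,u\,u'\,dt=\int\phi(t-b)\,(\Psi*u)(\Psi*u')\,dt,\qquad b\in\R^{d'}.
\end{equation}
Second, take a smooth symbol $m$ of order zero that vanishes near $\Gamma_{\xi'}\cup\Gamma_{\xi''}$ and equals one near $\Gamma_\xi\cap\{|\eta|\geq1\}$. Then, for a Schwartz function $\Psi_1$ depending only on $m$,
\begin{equation}\label{Parametrix}
u=\Psi_1*u+m(D)[u+u'+u''].
\end{equation}
The operator $m(D)$ is bounded on $L_2$. Off the origin, its kernel is smooth and decays rapidly with all its derivatives.

\begin{Le}\label{Smooth}
After a modification on a null set, $O$ contains a ball on which $\varphi$ is smooth.
\end{Le}
\begin{proof}
Let $\Xi$ be a finite union of good triples that contains the standard basis of $\Z^d$. Put $\mathbf F=(F_\xi)_{\xi\in\Xi}$ and $\mathbf e(z)=(e(\xi\cdot z))_{\xi\in\Xi}$. Then $\mathbf F$ takes values in $\mathbf e(\T^d)\cup\{0\}$. Define the excess
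\[
\Ex(y,s)=\min_{z\in\T^d}\int|\mathbf F(y+st)-\mathbf e(z)|^2\,w(t)\,dt,\qquad w(t)=(1+|t|)^{-d'-1}.
\]
We will show that, when $\Ex(y,s)$ is small enough,
\begin{equation}\label{Decay}
\Ex(y,\vartheta s)\lesssim\vartheta\,\Ex(y,s)+\vartheta^{-d'}\Ex(y,s)^2,\qquad0<\vartheta<1.
\end{equation}
The properties of $F_\xi$ that we use survive translations and dilations. So let $y=0$ and $s=1$, write $\Ex=\Ex(0,1)$, and let $z$ be the minimizer. Put
\[
v_\xi=F_\xi\,e(-\xi\cdot z)-1,\qquad\mu_\xi=-\operatorname{Re}v_\xi.
\]
Both functions have spectrum in $\Gamma_\xi$, and $\frac12|v_\xi|^2\leq\mu_\xi\leq|v_\xi|^2$. In a good triple, $|v_\xi|\leq|v_{\xi'}|+|v_{\xi''}|$, whence
\[
\mu_\xi^2\lesssim\mu_\xi\mu_{\xi'}+\mu_\xi\mu_{\xi''}.
\]
For $\xi\in\Xi$ we also have $|\Psi*\mu_\xi|\lesssim\Ex/w$. Apply \eqref{DivCurl} to the products on the right, with $\phi\geq0$ that is at least one on the unit ball. This gives a reverse H\"older inequality:
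\begin{equation}\label{Reverse}
\int_{B(b,1)}|v_\xi|^4\lesssim\Ex^2w(b)^{-2},\qquad\xi\in\Xi,\ b\in\R^{d'}.
\end{equation}

Next, $v_\xi+v_{\xi'}-\overline{v_{\xi''}}=-v_\xi v_{\xi'}$. By \eqref{Parametrix},
\[
v_\xi=\Psi_1*v_\xi-m(D)[v_\xi v_{\xi'}].
\]
On the unit ball, the first term and its gradient are $O(\Ex^{1/2})$. By \eqref{Reverse} and the decay of the kernel, the second term has norm $O(\Ex)$ in $L_2$ of that ball. Let $\mathbf c$ have the coordinates $e(\xi\cdot z)(1+\Psi_1*v_\xi(0))$, so that $|\mathbf c-\mathbf e(z)|\lesssim\Ex^{1/2}$. The weight $w_\vartheta(t)=\vartheta^{-d'}w(t/\vartheta)$ is at most $\min(\vartheta^{-d'},\vartheta|t|^{-d'-1})$. Splitting the integral at $|t|=1$, we get
\[
\int|\mathbf F-\mathbf c|^2w_\vartheta\lesssim\Ex\int_{|t|<1}|t|^2w_\vartheta+\vartheta^{-d'}\Ex^2+\vartheta\int|\mathbf F-\mathbf c|^2w\lesssim\vartheta\Ex+\vartheta^{-d'}\Ex^2.
\]
For small $\Ex$, a point of $\mathbf e(\T^d)\cup\{0\}$ nearest to $\mathbf c$ has the form $\mathbf e(z')$. Then $|\mathbf F-\mathbf e(z')|\leq2|\mathbf F-\mathbf c|$, and \eqref{Decay} follows.

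Choose $\vartheta$ and then $\eps_0$ so that $\Ex(y,s)\leq\eps_0$ implies $\Ex(y,\vartheta s)\leq\frac12\Ex(y,s)$. At a Lebesgue point $y_1\in O$ of $\mathbf F$, the excess tends to zero with $s$. So, for some $s$, we have $\Ex(y,s)\leq\eps_0$ for all $y\in B(y_1,s)$, and therefore $\Ex(y,\vartheta^js)\leq2^{-j}\eps_0$. By Campanato's criterion, $\mathbf F$ is continuous near $y_1$. Hence $O$ contains a neighborhood of $y_1$, and $\varphi$ is continuous there.

Let $h$ be a smooth odd function on $\T$ with $h(t)=t$ near zero. Put $u_\xi=\mathbf 1_O\,h(\xi\cdot(\varphi-\varphi(y_1)))$. This is an absolutely convergent series in the functions $F_{j\xi}$, $j\neq0$, so its spectrum lies in $\Gamma_\xi$. For a good triple in $\Xi$, the sum $u_\xi+u_{\xi'}+u_{\xi''}$ vanishes near $y_1$. By \eqref{Parametrix}, $u_\xi$ is smooth near $y_1$. Since $\Xi$ contains the standard basis, so is $\varphi$.
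\end{proof}

\paragraph{The linear map.} By Lemmas~\ref{Levels} and~\ref{Smooth}, there is a point $y_2$ of the ball where $D\varphi(y_2)\neq0$. Let $L\colon\R^d\to\R^{d'}$ be the transpose of this differential. For $\xi\in\Z^d\setminus\{0\}$,
\[
F_{j\xi}(y_2+t/j)\,\overline{F_{j\xi}(y_2)}\longrightarrow e(L\xi\cdot t),\qquad j\to\infty,
\]
boundedly and pointwise. The functions on the left have spectrum in $\Gamma_\xi$, so $L\xi\in\Gamma_\xi$. By homogeneity and continuity, $A_0\Omega(\xi)=\Omega'(L\xi)$ for all real $\xi\notin\ker L$.

If $L\xi_1=0$ for some $\xi_1\ne0$, then $\Omega(\xi)=\Omega(\xi+j\xi_1)\to\Omega(\xi_1)$ for all $\xi\notin\ker L$. This would make $\Omega$ constant. Thus, $L$ is injective, and Theorem~\ref{Factor} is proved.\qed

\section{Proof of Theorem~\ref{Main}}\label{S7}
\begin{Cor}\label{Sums}
Let $\Omega$ be prime. Suppose that $\iota$ factors through a finite direct sum of spaces of the form $W^{\Omega_i}$ or $\BV^{\Omega_i}$. Then the conclusion of Theorem~\ref{Factor} holds with $\Omega'=\Omega_i$ for some $i$. This applies whenever $W^\Omega$ or $\BV^\Omega$ is isomorphic to a complemented subspace of the sum.
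\end{Cor}
\begin{proof}
We have $\iota=\sum S_iT_i$, whence $\sum\tr\tau(S_iT_i)=\ell\neq0$. By Lemma~\ref{Cutoff}, $\iota$ factors through both $W^\Omega$ and $\BV^\Omega$.
\end{proof}

\paragraph{Summable functions and measures.} If 1) holds, then $f\mapsto Af(L^{t}\,\cdot)$ is an isomorphism in all three cases. Assume 2) or 3). Corollary~\ref{Sums}, used in both directions, gives $\ell=\ell'$ and $r=r'$. It then gives injections $\R^d\to\R^{d'}$ and $\R^{d'}\to\R^d$, so $d=d'$. Hence the maps $A$ and $L$ in \eqref{Equiv} are bijections.

\paragraph{Continuous functions.} Let $\Omega^\perp(\xi)$ be the annihilator of $\Omega(\xi)$ for the bilinear pairing on $\C^\ell$. This is again a prime bundle, and it suffices to prove that $\Omega^\perp$ and $\Omega'^\perp$ are equivalent.

The annihilator of $C^\Omega$ in the space of measures is $\BV^{\Omega^\perp}$. One inclusion follows by testing with Schwartz fields. For the other, approximate $f\in C^\Omega$ uniformly by convolutions $f*\phi$, where $\hat\phi$ is smooth and compactly supported away from the origin. On such functions $P(D)$ acts as a convolution with a summable kernel, which may be moved onto the measure.

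Let $T\colon C^\Omega\to C^{\Omega'}$ be an isomorphism with inverse $S$. The functionals $f\mapsto Tf(y)$ depend weakly* continuously on $y$. Restriction maps the unit ball of measures onto that of $(C^\Omega)^*$. This is a continuous surjection of weak* compact metrizable spaces, so it has a Borel section. Thus, $Tf(y)=\int f\,d\mu_y$ for a bounded Borel family of matrix measures. Integration in $y$ defines an operator $\tilde T$ on all measures with $\langle\tilde Tm,f\rangle=\langle m,Tf\rangle$ for $f\in C^\Omega$. Define $\tilde S$ likewise. These operators map annihilators to annihilators, and $\tilde T\tilde S-I$ maps all measures into $\BV^{\Omega^\perp}$.

Take $J$ from Lemma~\ref{Cutoff} for the bundle $\Omega^\perp$. On $W_\T^{\Omega^\perp}$,
\[
(\Per\tilde T)(\tilde SJ)=\iota+U,\qquad U=\Per\,(\tilde T\tilde S-I)J.
\]
The operator $U$ is defined on all summable functions with zero mean, that is, on the space of the constant bundle $\C^\ell$. By \eqref{Morphism}, the range of its diagonal lies in $\bigcap_\xi\Omega^\perp(\xi)=\{0\}$. By \eqref{Diagonal}, the restriction of $U$ to $W_\T^{\Omega^\perp}$ also has zero diagonal. So Theorem~\ref{Factor} applies to $\Omega^\perp$ and $Z=\BV^{\Omega'^\perp}$. We use it in both directions and conclude as before.\qed

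\begin{Cor}\label{General}
Let $\Omega$ and $\Omega'$ be arbitrary non-constant bundles. If $W^\Omega$ is isomorphic to $W^{\Omega'}$, or $\BV^\Omega$ to $\BV^{\Omega'}$, then some prime summand of $\Omega$ is equivalent to a summand of $\Omega'$. In particular, $d=d'$.
\end{Cor}
\begin{proof}
Decompose both bundles. Among all their prime summands, choose one with the lexicographically largest triple $(r,\ell,d)$. Corollary~\ref{Sums} assigns to it a summand of the other bundle, which is prime because its ambient dimension is at least $\ell\geq2$. By maximality the ranks agree, and then the injections $A$ and $L$ are bijections.
\end{proof}

\section{Three examples}
We start with a remark on inhomogeneous norms.
\begin{Rem}\label{Inhom}
Let $\mathbb A$ be a homogeneous operator of positive order with injective symbol, and let $\Omega(\xi)$ be the image of $\mathbb A(\xi)$. Consider the space of $u\in L_1$ such that $\mathbb Au$ is a finite measure, with the norm $\|u\|_1+\|\mathbb Au\|$. The left inverse $(\mathbb A^*\mathbb A)^{-1}\mathbb A^*$, cut off near the zero frequency, has a summable kernel. It solves $\mathbb Au=Jf$ for $f\in W_\T^\Omega$, so $\iota$ factors through our space. It also recovers $u-\psi(D)u$ from $\mathbb Au$, so our space is isomorphic to a complemented subspace of $\BV^\Omega\oplus L_1$. The summand $L_1$ is a sum of spaces with $\ell=1$ and is never selected in Corollary~\ref{Sums}. The same holds, with $W^\Omega$, when $\mathbb Au$ is required to be summable.
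\end{Rem}
A bundle is indecomposable if there is a connected family of lines that spans $\C^\ell$ and consists of limits of intersections of fibers. Indeed, a projection preserving the fibers acts on each of these lines by $0$ or $1$, and this number is continuous. For instance, a bundle of rank one whose fibers span $\C^\ell$ is indecomposable. The gradient has type $(d,d,1)$.

\paragraph{Bounded deformation.} For the symmetric gradient, $d\geq2$, we have $\Omega(\xi)=\xi\odot\C^d$, and the type is $(d,\frac{d(d+1)}2,d)$. If $\xi$ and $\xi'$ are independent, then $\Omega(\xi)\cap\Omega(\xi')=\C\,\xi\odot\xi'$. So the bundle is prime. Its rank exceeds one, and Corollary~\ref{Sums} with Remark~\ref{Inhom} gives an isomorphic version of the failure of Korn's inequality in $L_1$.
\begin{Th}
For $d\geq2$, the space $\BD(\R^d)$ is not isomorphic to a complemented subspace of $\BV(\R^{d'},\C^N)$, whatever $d'$ and $N$ are. The same holds for the space of summable fields with summable symmetric gradient and $W_1^1(\R^{d'},\C^N)$.
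\end{Th}

\paragraph{Closed forms.} For closed $k$-forms, $1\leq k\leq d-1$, we have $\Omega(\xi)=\xi\wedge\Lambda^{k-1}$ and $r/\ell=k/d$. The fibers over $k$ independent vectors meet in the line spanned by their exterior product. So the bundle is prime. The case $k=d-1$ is that of solenoidal charges, and $r>1$ when $k>1$. For the symmetric gradient, $r/\ell=2/(d+1)$ is never of the form $k/d$. Arguing as in Section~\ref{S7}, we obtain the following.
\begin{Th}
The spaces of closed $k$-forms on $\R^d$ with measure coefficients, $1\leq k\leq d-1$, are pairwise non-isomorphic, and none of them is isomorphic to a space $\BD(\R^{d'})$, $d'\geq2$. For $d\geq3$, the space of solenoidal charges on $\R^d$ is not isomorphic to a complemented subspace of any $\BV(\R^{d'},\C^N)$.
\end{Th}

\paragraph{A continuous family.} The type of a bundle does not determine its spaces. For $t>1$, consider the constraint
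\begin{equation}\label{Family}
(\partial_1^2+\partial_2^2)^2f_1=(\partial_1^2+t^2\partial_2^2)^2f_2
\end{equation}
on the plane. It defines a prime bundle $\Omega_t$ of the type $(2,2,1)$, which is also the type of the planar gradient.
\begin{Th}
The spaces of summable solutions of \eqref{Family}, $t>1$, are pairwise non-isomorphic. The same holds for the spaces $\BV^{\Omega_t}$ and for the spaces $C^{\Omega_t}$.
\end{Th}
\begin{proof}
In the coordinate $z=\xi_1/\xi_2$, the fiber is spanned by $(R_t(z),1)$, where $R_t(z)=(z^2+t^2)^2/(z^2+1)^2$. An equivalence between $\Omega_t$ and $\Omega_{t'}$ means $R_{t'}\circ\gamma=\alpha\circ R_t$ for M\"obius maps $\alpha$ and $\gamma$, where $\gamma$ has real coefficients. Then $\gamma$ sends the non-real critical points $\pm i,\pm it$ of $R_t$ to those of $R_{t'}$. It preserves the hyperbolic distance between two points of a half-plane, so $\log t=\log t'$. It remains to apply Theorem~\ref{Main}.
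\end{proof}

When $r<r'$, the cones $\Gamma_\xi$ may intersect, and the argument of Section~\ref{S6} does not apply. This is what separates Corollary~\ref{General} from a classification for all decomposable bundles. We expect the following answer.
\begin{Conj}
Let $\Omega$ be prime. The space $W^\Omega$ is isomorphic to a complemented subspace of $W^{\Omega'}$ if and only if $\Omega$ is equivalent to a direct summand of the restriction of $\Omega'$ to a linear subspace of $\R^{d'}$.
\end{Conj}

\end{document}
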